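\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conditions}{Conditions}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vc}{vec}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{\bf Recovering Influence Networks from Longitudinal Bipartite Data without Separable Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Influence networks in longitudinal bipartite data are usually estimated with an additive (BLIN) model or a bilinear model. Marrs et al.\ proved that, when the predictor has Kronecker covariance, least squares recovers the networks up to scale even if the wrong one of these models is fitted. We give a necessary and sufficient condition for each edge, show that the full conclusion holds only for Kronecker covariance, and bound the bias of the BLIN fit sharply for every other covariance. For autoregressive data the conclusion generically fails: the BLIN fit joins every pair of actors in a connected component. We then remove the covariance hypothesis by changing the estimator. A single semidefinite program recovers both networks under either model. For $T$ observations of an $S\times L$ matrix, it attains the minimax squared error $\min\{SL,(S+L)^2/T\}$ for all $S$, $L$, and $T$, without sparsity or low-rank assumptions on the networks.
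\end{abstract}

\section{Introduction}

Longitudinal bipartite data record how relations between two kinds of actors change over time. An example is a yearly table of payments from $S$ countries to $L$ international organizations. An analyst may ask which countries lead others in their payments, and which organizations lead others in their receipts. The answers form two weighted, directed \emph{influence networks}, $A\in\mathbb R^{S\times S}$ and $B\in\mathbb R^{L\times L}$.

These networks enter the bilinear model of Hoff (2015) multiplicatively. They enter the bipartite longitudinal influence network (BLIN) model of Marrs, Campbell, Fosdick, Cranmer, and B\"ohmelt (2018) additively. One rarely knows which form is correct. The main theorem of Marrs et al.\ (their Theorem 4, which we call the \emph{equivalence theorem}) says that the choice may not matter. If data from either model are fitted with the other, then the off-diagonal least squares limits are proportional to the true networks.

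That theorem assumes that the predictor has Kronecker covariance. In a time series, however, the predictor is a lagged response, so its covariance depends on the networks and seldom has this form. It is therefore natural to ask whether the assumption can be dropped.

In this paper, we answer this question in three steps. First, we characterize the covariances under which least squares is robust, both edge by edge and globally (Theorem~\ref{thm:char}), and we bound the bias of the BLIN fit for all others (Proposition~\ref{prop:bias}). Second, we show that both halves of the equivalence theorem fail for autoregressions with i.i.d.\ errors (Theorem~\ref{thm:ar}). Third, we construct a convex estimator that recovers the networks under either model with no assumption on the form of the covariance (Theorem~\ref{thm:main}), and we show that its rate is optimal (Proposition~\ref{prop:lower}). When $S$ and $L$ are comparable, the number of time periods it needs for a given relative error does not grow with the number of actors.

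Section~\ref{sec:model} describes the models and related work, and Section~\ref{sec:est} defines the estimator. Section~\ref{sec:prop} states the results, and Section~\ref{sec:disc} discusses their limitations. All proofs are in the Supplementary Material.

\section{BLIN and Bilinear Models}\label{sec:model}

Let $S,L\ge2$, and let $Y_t$ and $X_t$, $t=1,\dots,T$, be $S\times L$ response and predictor matrices. Typically $X_t=\sum_{k=1}^pY_{t-k}$. The BLIN model is $Y_t=A^TX_t+X_tB+E_t$, and the bilinear model is $Y_t=A^TX_tB+E_t$. With lower case letters for column-wise vectorizations, both read $y_t=\Theta x_t+e_t$, where
\[
\Theta=I_L\otimes A^T+B^T\otimes I_S\quad\text{(BLIN)},\qquad
\Theta=B^T\otimes A^T\quad\text{(bilinear)}.
\]
We write $\|\cdot\|$ for the spectral norm, $\iota_m$ for the $m$th coordinate vector, and $\off(A)$ for $A$ with its diagonal set to zero. The following conditions hold throughout.

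\begin{conditions}
The vector $(x_t,y_t)$ has mean zero and finite second moments that do not depend on $t$. The matrix $\Sigma=E[x_tx_t^T]$ is positive definite, and $E[e_tx_t^T]=0$.
\end{conditions}

Population least squares is projection in the inner product $\langle\Xi,\Xi'\rangle_\Sigma=\tr(\Xi\Sigma\Xi'^T)$. Let $\cL$ be the linear space of BLIN coefficient matrices. The pseudo-true BLIN parameters $(\tilde A,\tilde B)$ are given by the projection $\tilde\Theta$ of $\Theta$ onto $\cL$, and their off-diagonal entries are unique. The pseudo-true bilinear parameters $(\bar A,\bar B)$ are given by a Kronecker product $\bar\Theta=\bar B^T\otimes\bar A^T$ nearest to $\Theta$. One exists because the set of Kronecker products is closed. We consider only $\bar\Theta\ne0$.

The equivalence theorem assumes $\Sigma=\Omega\otimes\Psi$ and states that, for $i\ne j$,
\begin{equation}\label{eq:equiv}
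\tilde a_{ij}=\frac{\tr(\Omega B)}{\tr\Omega}\,a_{ij}\ \ \text{(bilinear data)},\qquad
\bar a_{ij}=\frac{\tr(\Omega\bar B)}{\tr(\Omega\bar B\bar B^T)}\,a_{ij}\ \ \text{(BLIN data)}.
\end{equation}
Here and below, the statements for $B$ follow by transposing the data.

\subsection{Comparison to Existing Approaches}

The closest results on misspecification are the equivalence theorem and Propositions 1 and 2 of Hoff (2015). They give sufficient conditions, namely Kronecker covariance or uncorrelated rows. We know of no earlier converse.

Other work assumes that the model is known. Chen, Xiao, and Yang (2021) develop fixed-dimensional theory for the bilinear autoregression, and Li and Xiao (2021) give high-dimensional rates. Both papers solve a nonconvex problem by alternating updates, started from an unrestricted vector autoregression. That initial fit is consistent under either model, but it requires $T\ge SL$. Chen and Tang (2024) treat sums of Kronecker products when the predictor dimensions are small relative to the sample size. Xu, Sarkar, Khare, and Michailidis (2026) analyze a two-stage bilinear estimator for sparse or low-rank networks under a restricted strong convexity assumption. Zhang (2024) studies the additive autoregression. For the different problem of estimating a Kronecker covariance from independent samples, Franks et al.\ (2021) obtain near-optimal sample sizes, which are comparable to ours.

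\section{Estimation under Either Model}\label{sec:est}

Let $\cR$ be the rearrangement of entries defined by $\cR(B^T\otimes A^T)=\vc(A)\vc(B)^T$ and linearity (Van Loan and Pitsianis, 1993). Under either model, $\cR(\Theta)$ has rank at most two. Let $\|\Xi\|_*$ denote the nuclear norm of $\cR(\Xi)$. For $\rho>0$, define a set of finite sums,
\[
\cK_\rho=\Big\{\sum_kB_k^T\otimes A_k^T:\ \sum_kA_k^TA_k\preceq\rho I_S,\ \ \sum_kB_k^TB_k\preceq\rho I_L\Big\}.
\]
We propose the estimator
\begin{equation}\label{eq:est}
\hat\Theta\in\argmin_{\Xi\in\cK_\rho}\ \frac1T\sum_{t=1}^T\|y_t-\Xi x_t\|_2^2+\lambda\|\Xi\|_*.
\end{equation}

This is a semidefinite program. To see this, stack $\vc(A_k)$ and $\vc(B_k)$ into a vector $v_k$. Then $J=\sum_kv_kv_k^T$ is an arbitrary positive semidefinite matrix of order $S^2+L^2$. Its off-diagonal block is $\cR(\Xi)$, and the two constraints are linear matrix inequalities in $J$. They imply $\tr J\le\rho(S+L)$, so $\cK_\rho$ is convex and compact.

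The penalty is the one that Tsiligkaridis and Hero (2013) use for covariance estimation. The set $\cK_\rho$ is a ball of the Haagerup tensor norm (see Pisier, 2012), and its role resembles that of the spikiness constraint of Negahban and Wainwright (2012). The usual analysis of nuclear norm penalties (Negahban and Wainwright, 2011) needs a restricted eigenvalue condition, which fails in short panels. Indeed, if $T<S$ and $w\ne0$, then some $u\neq0$ is orthogonal to every $X_tw$, and the mean $uu^TX_tww^T$ vanishes on the whole sample. The constraint allows us to avoid that condition.

Index the rows and columns of $\cR(\hat\Theta)$ by the entries of $A$ and $B$, respectively. We define network estimates with zero diagonal by
\[
\hat a_{ij}=\frac1L\sum_{k}\cR(\hat\Theta)_{(i,j),(k,k)}\quad(i\ne j),\qquad
\hat b_{k\ell}=\frac1S\sum_{i}\cR(\hat\Theta)_{(i,i),(k,\ell)}\quad(k\ne\ell).
\]
We also let $\check A$ be the zero-diagonal matrix given by a leading left singular vector of the submatrix of $\cR(\hat\Theta)$ with rows $(i,j)$, $i\ne j$.

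\section{Estimator Properties}\label{sec:prop}

\subsection{Least Squares under General Covariance}

In this subsection, $\Sigma$ is fixed and the networks vary. Let $x_{i\cdot}\in\mathbb R^L$ be row $i$ of $X_t$. We call row $i$ \emph{separable} if its best linear predictor from all entries of the other rows has the form $\sum_{m\ne i}\gamma_mx_{m\cdot}$, with scalars $\gamma_m$. Let $\Omega_i$ be the covariance of the prediction error.

Equivalently, let $\Lambda_{im}$ be the $L\times L$ block of $\Sigma^{-1}$ for rows $i$ and $m$. The prediction error is $\Lambda_{ii}^{-1}\sum_m\Lambda_{im}x_{m\cdot}$. Hence row $i$ is separable exactly when every $\Lambda_{im}$ is a scalar multiple of $\Lambda_{ii}=\Omega_i^{-1}$.

\begin{theorem}\label{thm:char}
\mbox{}
\begin{enumerate}
\item For each $i\ne j$, the following are equivalent.
\begin{enumerate}
\item Row $i$ is separable.
\item For every bilinear mean with $a_{ij}=0$, we have $\tilde a_{ij}=0$.
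\item For every BLIN mean with $a_{ij}=0$, every pseudo-true $\bar A$ has $\bar a_{ij}=0$.
\end{enumerate}
When they hold, both formulas in \eqref{eq:equiv} are valid for all $(A,B)$, with $\Omega_i$ in place of $\Omega$.
\item The following are equivalent.
\begin{enumerate}
\item $\Sigma$ is a Kronecker product $\Omega\otimes\Psi$.
\item For every bilinear mean, $\off(\tilde A)$ is a scalar multiple of $\off(A)$.
\item For every BLIN mean, every $\off(\bar A)$ is a scalar multiple of $\off(A)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:char} contains the equivalence theorem and its converse. Part 1 also covers many non-Kronecker covariances. For example, every diagonal $\Sigma$ preserves absent edges, although it may rescale each country's outgoing influences by a different factor.

The next result applies to every $\Sigma$, because $\kappa$ may always be taken large enough.

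\begin{proposition}\label{prop:bias}
Suppose that $\Omega\otimes\Psi\preceq\Sigma\preceq\kappa\,\Omega\otimes\Psi$, with $\Omega$ and $\Psi$ positive definite, and that the data are bilinear. Put $\alpha=\tr(\Psi A)/\tr\Psi$, $\beta=\tr(\Omega B)/\tr\Omega$, and
$\Theta^0=\beta I\otimes A^T+\alpha B^T\otimes I-\alpha\beta I$. Then
\[
\|\tilde\Theta-\Theta^0\|_\Sigma\le\frac{\kappa-1}{\kappa+1}\,\big\|(B-\beta I)^T\otimes(A-\alpha I)^T\big\|_\Sigma .
\]
The constant is attained for all $S,L\ge2$ and $\kappa\ge1$.
\end{proposition}

The matrix $\Theta^0$ is the limit that \eqref{eq:equiv} predicts, and $\kappa=1$ gives $\tilde\Theta=\Theta^0$.

\subsection{Least Squares for Autoregressive Data}

Now let $X_t=Y_{t-1}$, and let the errors have i.i.d.\ entries with unit variance. We call $(A,B)$ \emph{stable} if $\Theta$ has spectral radius less than one, and we consider the stationary solution. Then $\Sigma=\Theta\Sigma\Theta^T+I$.

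For bilinear data, $\Sigma=\Omega\otimes\Psi$ would give $\Omega\otimes\Psi-B^T\Omega B\otimes A^T\Psi A=I\otimes I$. The rearranged left side must have rank one, so $B^T\Omega B\propto\Omega$ or $A^T\Psi A\propto\Psi$. It follows that $B^TB\propto I$ or $A^TA\propto I$. The equivalence theorem thus applies only when one network is a multiple of an orthogonal matrix.

Since $\Sigma$ now varies with the networks, Theorem~\ref{thm:char} does not settle whether the conclusion survives. The next theorem does. Fix directed graphs $G$ on the rows and $H$ on the columns. Let $\mathcal V$ be the linear space of pairs $(A,B)$ whose off-diagonal entries vanish outside the arcs of $G$ and $H$, with unrestricted diagonals. Components of $G$ are defined by ignoring directions.

\begin{theorem}\label{thm:ar}
Let $i\ne j$.
\begin{enumerate}
\item For bilinear data and Lebesgue-almost every stable $(A,B)\in\mathcal V$, we have $\tilde a_{ij}\ne0$ if and only if $i$ and $j$ lie in the same component of $G$.
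\item For BLIN data and $0<|\gamma|<1$, the same statement holds for $\bar a_{ij}$, for almost every $(A,B)\in\mathcal V$ in a neighborhood of $(\gamma I,0)$.
\end{enumerate}
\end{theorem}

In the payments example, the zero pattern of the fitted network identifies blocs of countries, but not the edges or directions within a bloc. For a concrete case, take bilinear data with
\[
A=\begin{pmatrix}1/2&1\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
Formula \eqref{eq:fit1} below gives $\tilde a_{12}=14/27$ and $\tilde a_{21}=1/54$, although $a_{21}=0$. Such errors are small when the dynamics are weak. If $\|\Theta\|=r<1$, then $I\preceq\Sigma\preceq(1-r^2)^{-1}I$, and the factor in Proposition~\ref{prop:bias} is $r^2/(2-r^2)$.

\subsection{Consistency and Optimality of the Convex Estimator}

We return to general predictors. The finite-sample bound uses the following conditions.

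\begin{conditions}\label{cond:2}
\mbox{}
\begin{enumerate}
\item The vector $(x_1,\dots,x_T,y_1,\dots,y_T)$ is a finite or $L^2$-convergent sum $\sum_a\xi_ah_a$. The vectors $h_a$ are fixed. The $\xi_a$ are independent, with mean zero, variance one, and $\Pr(|\xi_a|>u)\le2\exp(-u^2/K^2)$ for all $u>0$.
\item The covariance matrices of $(x_1,\dots,x_T)$ and of $(y_1,\dots,y_T)$ have spectral norm at most $M$, and $\Sigma\succeq mI$ with $m>0$. We write $\chi=M/m$.
\end{enumerate}
\end{conditions}

These conditions cover nondegenerate Gaussian data and stable autoregressions of any lag with i.i.d.\ sub-Gaussian errors. For the lag-one process above with $\|\Theta\|\le r<1$, one may take $m=1$ and $M=(1-r)^{-2}$ in all dimensions.

Let $(A_*,B_*)=(A,B)$ for bilinear data and $(A_*,B_*)=(I_S,I_L)$ for BLIN data. Define
\[
A^\circ=\frac{\tr B_*}{L}\off(A),\qquad B^\circ=\frac{\tr A_*}{S}\off(B).
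\]
For BLIN data these are the true networks. For bilinear data they are the limits that the equivalence theorem gives when $\Sigma=I$.

\begin{theorem}\label{thm:main}
Let the data follow either model, and let $\hat\Theta$ be any solution of \eqref{eq:est}.
\begin{enumerate}
\item Suppose that $(X_t,Y_t)$ is stationary and ergodic, $\rho\ge3\|\Theta\|$ is fixed, and $\lambda\to0$ as $T\to\infty$. Then $(\hat\Theta,\hat A,\hat B)\to(\Theta,A^\circ,B^\circ)$ almost surely.
\item Under Conditions~\ref{cond:2}, there are constants $C_1,C_2$, depending only on $K$, with the following property. Take $\rho=3\sqrt\chi$ and $\lambda=C_1M\sqrt\chi\,(S+L)/\sqrt T$. For all $S,L\ge2$ and $T\ge1$, with probability at least $1-2e^{-2(S+L)}$,
\[
L\|\hat A-A^\circ\|_F^2+S\|\hat B-B^\circ\|_F^2\le\|\hat\Theta-\Theta\|_F^2\le C_2\chi^3\min\Big\{SL,\frac{(S+L)^2}{T}\Big\}.
\]
\item If $\off(A)\ne0$ and $B_*\ne0$, then
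\[
\sin\angle\big(\check A,\off(A)\big)\le\frac{2\|\hat\Theta-\Theta\|_F}{\|\off(A)\|_F\,\|B_*\|_F}.
\]
\end{enumerate}
\end{theorem}

Part 3 removes a second limitation of \eqref{eq:equiv}, whose first formula carries no information about $A$ when $\tr(\Omega B)=0$. That happens, for instance, if $\Omega$ is diagonal and $B$ has no self-loops. The estimator $\check A$ remains consistent up to scale in this case.

Suppose that $\|\off(A)\|_F^2$ is of order $S$, $\|B_*\|_F^2$ is of order $L$, and $\chi$ and $K$ are bounded. Parts 2 and 3 then give
\[
\sin^2\angle\big(\check A,\off(A)\big)=O\big((S/L+L/S)/T\big).
\]
So recovery begins once the number of observations, $SLT$, is a large constant multiple of the number of parameters, $S^2+L^2$. The rate cannot be improved, even if the model is known.

\begin{proposition}\label{prop:lower}
Consider stationary lag-one autoregressions with i.i.d.\ standard normal errors and $\|\Theta\|\le1/2$, under either one of the two models. There is an absolute constant $c>0$ such that, for all $S,L\ge2$, $T\ge1$, and all estimators based on $Y_0,\dots,Y_T$,
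\[
\sup_\Theta\ \Pr\Big(L\|\hat A-A^\circ\|_F^2+S\|\hat B-B^\circ\|_F^2\ge c\min\{SL,(S+L)^2/T\}\Big)\ge\frac14.
\]
\end{proposition}

\section{Discussion}\label{sec:disc}

Kronecker covariance is exactly what least squares needs in order to recover influence networks under the wrong model, and autoregressive data generally lack it. The networks can nevertheless be recovered without knowing the model, by a convex program that attains the minimax rate.

Several questions remain. The rate is optimal for the joint error of the two networks, but the smaller network may admit a faster rate when $S$ and $L$ are very different. We have not optimized the power of $\chi$, and the tuning parameters use bounds on $m$, $M$, and $K$. Part 2 of Theorem~\ref{thm:ar} is only local. Finally, \eqref{eq:est} costs more to compute than the BLIN fit, and we have not studied it numerically.

\section*{References}
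{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Chen, R., Xiao, H., and Yang, D. (2021). Autoregressive models for matrix-valued time series. \emph{J. Econometrics}, 222:539--560.

Chen, Y.-J. and Tang, M. (2024). Regression for matrix-valued data via Kronecker products factorization. arXiv:2404.19220.

Franks, C., Oliveira, R., Ramachandran, A., and Walter, M. (2021). Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. arXiv:2110.07583.

Haagerup, U. and Thorbj{\o}rnsen, S. (1999). Random matrices and $K$-theory for exact $C^*$-algebras. \emph{Doc. Math.}, 4:341--450.

Hoff, P. D. (2015). Multilinear tensor regression for longitudinal relational data. \emph{Ann. Appl. Stat.}, 9:1169--1193.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Li, Z. and Xiao, H. (2021). Multi-linear tensor autoregressive models. arXiv:2110.00928.

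Marrs, F. W., Campbell, B. W., Fosdick, B. K., Cranmer, S. J., and B\"ohmelt, T. (2018). Inferring influence networks from longitudinal bipartite relational data. arXiv:1809.03439.

Negahban, S. and Wainwright, M. J. (2011). Estimation of (near) low-rank matrices with noise and high-dimensional scaling. \emph{Ann. Statist.}, 39:1069--1097.

Negahban, S. and Wainwright, M. J. (2012). Restricted strong convexity and weighted matrix completion: optimal bounds with noise. \emph{J. Mach. Learn. Res.}, 13:1665--1697.

Pisier, G. (2012). Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.}, 49:237--323.

Puchkin, N. and Rakhuba, M. (2024). Dimension-free structured covariance estimation. arXiv:2402.10032.

Tsiligkaridis, T. and Hero, A. O. (2013). Covariance estimation in high dimensions via Kronecker product expansions. arXiv:1302.2686.

Van Loan, C. F. and Pitsianis, N. (1993). Approximation with Kronecker products. In \emph{Linear Algebra for Large Scale and Real-Time Applications}, pages 293--314. Kluwer.

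Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Xu, Y., Sarkar, P., Khare, K., and Michailidis, G. (2026). High-dimensional matrix autoregressions: a unified framework for structured regularization. arXiv:2612.32171.

Zhang, H.-F. (2024). Additive autoregressive models for matrix valued time series. \emph{J. Time Series Anal.}, 45:398--420.
\par}

\newpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Proofs of Theoretical Results}

We first prove the three results on least squares. Two lemmas then lead to Theorem~\ref{thm:main}, and the lower bound comes last. We drop the index $t$ in population calculations.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{Part 1: (a) implies the formulas, and hence (b) and (c).}
This step adapts the normal-equation calculations of Hoff (2015) and Marrs et al.\ (2018). By (a), there is a vector $w$ with $w_i=1$ such that $X^Tw$ has covariance $\Omega_i$ and is uncorrelated with all rows other than $i$. Therefore, for every $L\times L$ matrix $Q$,
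\[
E[XQX^T]\,w=\tr(\Omega_iQ)\,\iota_i.
\]
The normal equations for $\tilde A$ and $\bar A$ are, respectively,
\[
E[(A^TXB-\tilde A^TX-X\tilde B)X^T]=0,\qquad
E[(A^TX+XB-\bar A^TX\bar B)\bar B^TX^T]=0.
\]
Multiply each by $\iota_j^T$ on the left and $w$ on the right. Since $i\ne j$, we obtain
\[
a_{ij}\tr(\Omega_iB)=\tilde a_{ij}\tr\Omega_i,\qquad
a_{ij}\tr(\Omega_i\bar B)=\bar a_{ij}\tr(\Omega_i\bar B\bar B^T).
\]
The last trace is positive because $\bar B\ne0$.

\emph{(b) implies (a).}
The $(i,j)$ entry of the row network is a nonzero linear functional on $\cL$. It therefore equals $\langle\cdot,W\rangle_\Sigma$ for some nonzero $W\in\cL$. Because $\Theta-\tilde\Theta$ is orthogonal to $W$, we have $\tilde a_{ij}=\langle\Theta,W\rangle_\Sigma$ for every $\Theta$.

Write the action of $W$ as $X\mapsto Z=U^TX+XV$. Taking $A=\iota_m\iota_n^T$ and $B=\iota_k\iota_\ell^T$ gives $\tilde a_{ij}=E[x_{mk}z_{n\ell}]$. By (b),
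\begin{equation}\label{eq:orth}
E[x_{mk}z_{n\ell}]=0\quad\text{whenever }(m,n)\ne(i,j).
\end{equation}
For $n\ne j$, the linear form $z_{n\ell}$ is thus uncorrelated with every entry of $X$. Since $\Sigma$ is positive definite, it is the zero form. In particular, row $i$ of $Z$, which is $\sum_mu_{mi}x_{m\cdot}+V^Tx_{i\cdot}$, vanishes. This forces $V=-u_{ii}I$.

Row $j$ of $Z$ therefore equals $X^Tw$ for some vector $w$, and $w\ne0$ because $W\ne0$. By \eqref{eq:orth}, $X^Tw$ is uncorrelated with every row other than $i$. If $w_i$ were zero, then $X^Tw$ would be uncorrelated with itself, which is impossible. Dividing by $w_i$ gives (a).

\emph{(c) implies (b).}
Fix $(A,B)$, and let $\tilde A$ be the BLIN fit to $B^T\otimes A^T$. The BLIN mean with networks $(I+\eps A,\eps B)$ has coefficient
\[
\Theta_\eps=\Xi_\eps-\eps^2B^T\otimes A^T,\qquad \Xi_\eps=(I+\eps B)^T\otimes(I+\eps A)^T.
\]
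A nearest Kronecker product $\bar\Theta$ is at least as close to $\Theta_\eps$ as $\Xi_\eps$ is. Hence $\bar\Theta=\Xi_\eps+O(\eps^2)$.

For small $\eps$, scale the factors so that $\bar b_{11}=1+\eps b_{11}$. Comparing the upper left blocks gives $\bar A=I+\eps A+\eps^2U_\eps$ with $U_\eps$ bounded. Comparing the $(1,1)$ entries of all blocks then gives $\bar B=I+\eps B+\eps^2V_\eps$ with $V_\eps$ bounded. Along a sequence $\eps\to0$, we have $(U_\eps,V_\eps)\to(U,V)$ and
\[
\eps^{-2}(\bar\Theta-\Theta_\eps)\to B^T\otimes A^T+I\otimes U^T+V^T\otimes I.
\]
By the normal equations, the left side is $\Sigma$-orthogonal to $\bar B^T\otimes P$ and $Q\otimes\bar A^T$ for all $P$ and $Q$. The limit is therefore orthogonal to $\cL$, which means $\off(U)=-\off(\tilde A)$. Along the sequence,
\begin{equation}\label{eq:expand}
\off(\bar A)=\eps\off(A)-\eps^2\off(\tilde A)+o(\eps^2).
\end{equation}
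If $a_{ij}=0$, then (c) gives $\bar a_{ij}=0$, and \eqref{eq:expand} gives $\tilde a_{ij}=0$.

\emph{Part 2.}
Under (a), every row is separable and $\Omega_i\propto\Omega$, so Part 1 gives (b) and (c). Equation \eqref{eq:expand} shows that (c) implies (b).

Under (b), Part 1 shows that every row is separable. Take all entries of $A$ equal to one. Then $\tr(\Omega_iB)/\tr\Omega_i$ does not depend on $i$, for any $B$, so the matrices $\Omega_i$ are proportional. All blocks $\Lambda_{im}$ are thus multiples of one matrix. Hence $\Sigma^{-1}$, and so $\Sigma$, is a Kronecker product.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
We use the standard argument behind Wielandt's inequality. Put $\Sigma_0=\Omega\otimes\Psi$ and
\[
R=\Theta-\Theta^0=(B-\beta I)^T\otimes(A-\alpha I)^T.
\]
By the choice of $\alpha$ and $\beta$, the matrix $R$ is $\Sigma_0$-orthogonal to $\cL$. Since $\Theta^0\in\cL$, the matrix $D=\tilde\Theta-\Theta^0$ is the $\Sigma$-projection of $R$ onto $\cL$. Hence, for every scalar $c$,
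\[
\|D\|_\Sigma^2=\tr(R\Sigma D^T)=\tr\{R(\Sigma-c\Sigma_0)D^T\}
\le\|I-c\Sigma^{-1/2}\Sigma_0\Sigma^{-1/2}\|\,\|R\|_\Sigma\|D\|_\Sigma.
\]
The eigenvalues of $\Sigma^{-1/2}\Sigma_0\Sigma^{-1/2}$ lie in $[1/\kappa,1]$. Taking $c=2\kappa/(\kappa+1)$ proves the bound.

For equality, let $\eta=(\kappa-1)/(\kappa+1)$, let $H_n=\diag(1,-1,\dots,-1)$ have order $n$, and let $O=\diag(L-1,1,\dots,1)$ have order $L$. Take
\[
A=\iota_1\iota_2^T+\iota_2\iota_1^T,\qquad B=H_L,\qquad \Sigma=O\otimes I+\eta\,OH_L\otimes H_S.
\]
The hypothesis holds with $\Omega=(1-\eta)O$ and $\Psi=I$, and $\alpha=\beta=0$. As $\Sigma$ is diagonal, Theorem~\ref{thm:char} applies with $\Omega_1=O+\eta OH_L$ and $\Omega_2=O-\eta OH_L$. It gives $\tilde a_{12}=\eta$ and $\tilde a_{21}=-\eta$. The squared $\Sigma$-norm is here a weighted sum of squared entries, so
$\|D\|_\Sigma^2\ge\eta^2(\tr\Omega_1+\tr\Omega_2)=\eta^2\|R\|_\Sigma^2$.
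\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ar}]
\emph{Reduction to one example.}
The equation $\Sigma=\Theta\Sigma\Theta^T+I$ and the normal equations show that $\tilde a_{ij}$ is a rational function of $(A,B)$ on the stable set.

For Part 2, normalize $\bar b_{LL}=1$. As $(A,B)\to(\gamma I,0)$, every minimizer tends to $(\gamma I,I)$. At that point the residual is zero. The Hessian is thus twice the Gram matrix of the injective map $(U,V)\mapsto I\otimes U^T+\gamma V^T\otimes I$, where $v_{LL}=0$. By the implicit function theorem, the minimizer is unique and real analytic on a ball around $(\gamma I,0)$. In Part 2 we work in this ball.

Suppose that $i$ and $j$ lie in different components. Changing the signs of all rows in the component of $i$ leaves the second moments of $(X,Y)$ unchanged, but reverses the sign of the fitted $(i,j)$ entry. By uniqueness, that entry is zero.

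Now suppose that they lie in the same component. A nonzero rational or analytic function vanishes only on a null set. It therefore suffices to find one admissible point of $\mathcal V$ where the entry is nonzero.

Relabel a path between them as $j=0,1,\dots,d=i$, and choose one arc of $G$ for each step. Let $N$ be the transposed adjacency matrix of these arcs. Take
\[
P=A^T=D+\eps N,\qquad D\text{ diagonal}.
\]
We must show that the fitted value of $P_{0d}$ is not identically zero. Put $n=L-1$ and $V(P)=\sum_{k\ge0}P^k(P^k)^T$. Rows off the path are isolated, so we may ignore them when computing individual entries.

\emph{A power series calculation.}
Call $U=\sum_k\eps^kU_k$ \emph{banded} if $U_0=sI$ with $s\ne0$, and $(U_k)_{uv}=0$ for $|u-v|>k$. Products and inverses of banded series are banded. For $u<d$, the Neumann series gives $(U^{-1})_{ud}=f_u\eps^{d-u}+O(\eps^{d-u+1})$, where
\begin{equation}\label{eq:path}
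f_u=\sum_{r=1}^{d-u}\ \sum_{u=v_0<\dots<v_r=d}(-1)^rs^{-r-1}\prod_{h=1}^r(U_{v_h-v_{h-1}})_{v_{h-1}v_h}.
\end{equation}
Suppose that the quantities in \eqref{eq:path} are rational functions of one variable. Suppose also that $s$ vanishes at a complex point where the other factors are finite and all $(U_1)_{v,v+1}$ are nonzero. Then the term with $r=d-u$ has a pole of strictly higher order than the others, so $f_u\not\equiv0$.

Write $V(\delta I+\eps N)=\sum_k\eps^kV_k$. With $V_{-1}=0$, the coefficients satisfy
\[
(1-\delta^2)V_0=I,\qquad(1-\delta^2)V_k=\delta(NV_{k-1}+V_{k-1}N^T)+NV_{k-2}N^T\quad(k\ge1).
\]
So this series is banded, and its coefficients have poles only at $\delta=\pm1$. Moreover, $(V_1)_{v,v+1}=\delta/(1-\delta^2)^2$.

\emph{Part 1.}
Take $B=\iota_1\iota_1^T$. The columns of $X$ are uncorrelated. The first has covariance $V=V(P)$, and the others have covariance $I$. We claim that $\tilde B=c\,\iota_1\iota_1^T$ and
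\begin{equation}\label{eq:fit1}
\tilde A^T=(P-cI)F,\qquad F=V(V+nI)^{-1},\qquad c=\tr(PF)/\tr F.
\end{equation}
Indeed, the normal equation for the row network is $(P-cI-\tilde A^T)V=n\tilde A^T$, which holds. The remaining normal equations reduce to $\tr\tilde A=0$, which holds by the choice of $c$. Thus
\begin{equation}\label{eq:entry1}
\tilde a_{ij}=(D_{00}-c)F_{0d}+\eps N_{01}F_{1d}.
\end{equation}

Take $D=\delta I$ and $U=V+nI$, so that $F=I-nU^{-1}$. Here $s=n+(1-\delta^2)^{-1}$ vanishes at $\delta^2=L/n$, where the criterion following \eqref{eq:path} applies. We can therefore choose $\delta\in(0,1)$ so that $F_{0d}$ and $F_{1d}$ have exact orders $\eps^d$ and $\eps^{d-1}$. (If $d=1$, then $F_{11}>0$.) Also $c=\delta+O(\eps)$.

If $N_{01}=1$, then \eqref{eq:entry1} has exact order $\eps^d$. If $N_{01}=0$, it is a product of two rational functions of $(D,\eps)$, and we have just seen that $F_{0d}\not\equiv0$. At $\eps=0$, $c$ is an average of the diagonal entries of $D$ with positive weights. So $D_{00}-c\not\equiv0$ as well, and the product is not identically zero.

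\emph{Part 2.}
If $i\to j$ is an arc of $G$, take $B=0$, for which $\bar A=A$. Otherwise $P_{0d}=0$, and we take $B=b\,\iota_1\iota_1^T$. The problem is invariant under sign changes of columns and under permutations of the last $n$ columns. By uniqueness, $\bar B=\diag(c,1,\dots,1)$, with $c$ near one.

Put $V=V(P)$ and $V'=V(P+bI)$. The normal equation for $\bar A$ is
\[
c(P+bI-c\bar A^T)V'+n(P-\bar A^T)V=0.
\]
Hence $\bar A^T-P=c\{(1-c)P+bI\}F$, where $F=U^{-1}$ and $U=c^2I+nV(V')^{-1}$. Therefore
\begin{equation}\label{eq:entry2}
\bar a_{ij}/c=\{(1-c)D_{00}+b\}F_{0d}+(1-c)\eps N_{01}F_{1d}.
\end{equation}

Take $D=\delta I$, with $\delta$ near $\gamma$ and $\delta^2\notin\{1/L,1/n\}$. Put $\zeta=\delta+b$. The fit is exact at $\eps=0$, so $c=\zeta/\delta+O(\eps)$. The higher-order terms of $c$ affect only the diagonals of the $U_k$, which do not enter \eqref{eq:path}. We compute
\[
s=\frac{\zeta^2}{\delta^2}+n\frac{1-\zeta^2}{1-\delta^2},\qquad
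(U_1)_{v,v+1}=\frac{n(\delta-\zeta)(1+\delta\zeta)}{(1-\delta^2)^2}.
\]
As a function of $\zeta$, $s$ vanishes at $\zeta^2=n\delta^2/(L\delta^2-1)$. By the choice of $\delta$, this value differs from $1$, $\delta^2$, and $\delta^{-2}$, so the criterion applies. For some small $b\ne0$, the entries $F_{0d}$ and $F_{1d}$ thus have exact orders $\eps^d$ and $\eps^{d-1}$. In addition, $(1-c)\delta+b=O(\eps)$ and $1-c=-b/\delta+O(\eps)$.

If $N_{01}=1$, then \eqref{eq:entry2} has exact order $\eps^d$. If $N_{01}=0$, it is a product of two analytic functions of $(D,\eps,b)$, with $F_{0d}\not\equiv0$. If the other factor vanished identically, we would have $c=1+b/D_{00}$. This is impossible, because at $\eps=0$ uniqueness makes $c$ a symmetric function of the diagonal entries of $D$.
\end{proof}

The next lemma explains the constraint in \eqref{eq:est}.

\begin{lemma}\label{lem:mult}
\emph{(i)} If $\Xi\in\cK_\rho$, then $\|\Xi^T\Delta\|_*\le\rho\|\Delta\|_*$ for every $\Delta$, and $\|\Xi\|_*\le\rho\sqrt{SL}$.
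\emph{(ii)} Under either model, $\Theta\in\cK_\rho$ whenever $\rho\ge3\|\Theta\|$.
\end{lemma}

\begin{proof}
(i) By the singular value decomposition of $\cR(\Delta)$, it suffices to take $\Delta=Q\otimes P$. The Cauchy--Schwarz inequality gives
\[
\|\Xi^T\Delta\|_*\le\sum_k\|B_kQ\|_F\|A_kP\|_F
\le\Big(\sum_k\|B_kQ\|_F^2\Big)^{1/2}\Big(\sum_k\|A_kP\|_F^2\Big)^{1/2}\le\rho\|Q\|_F\|P\|_F.
\]
Taking $\Delta=I$ gives the second claim, since $\|\Xi^T\|_*=\|\Xi\|_*$.

(ii) Rescaling the two factors to have equal norms shows that $B^T\otimes A^T\in\cK_\rho$ for $\rho=\|A\|\|B\|$. This settles the bilinear case. Concatenating representations shows that $\cK_\rho+\cK_{\rho'}\subset\cK_{\rho+\rho'}$.

For a BLIN mean, shift the diagonals so that $b_{11}=0$. Then $A^T$ is a block of $\Theta$, so $\|A\|\le\|\Theta\|$. It follows that $\|B\|=\|\Theta-I\otimes A^T\|\le2\|\Theta\|$.
\end{proof}

Tsiligkaridis and Hero (2013) and Puchkin and Rakhuba (2024) bound rearranged sample covariances for independent observations. We need a bound for dependent data that holds for every $T$. We reduce it to a Gaussian moment argument of Haagerup and Thorbj{\o}rnsen (1999); see also Pisier (2012). For a random matrix $W$, write $|W|_q=(E\|W\|^q)^{1/q}$.

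\begin{lemma}\label{lem:conc}
Assume Conditions~\ref{cond:2}. Let $W=\sum_tX_t\otimes X_t$ or $W=\sum_tX_t\otimes Y_t$, and let $q=2(S+L)$. Then $|W-EW|_q\le C_KM\sqrt T\,(S+L)$, where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
Truncating the series $\sum_a\xi_ah_a$ decreases the covariances, and the truncated $W$ converges in $L^1$. By Fatou's lemma, we may assume that the series is finite. For fixed matrices $H_{ab}$, we then have $W=\sum_{a,b}\xi_a\xi_bH_{ab}$, and
\[
W-EW=\sum_{a\ne b}\xi_a\xi_bH_{ab}+\sum_a(\xi_a^2-1)H_{aa}.
\]
Let $W'=\sum_{a,b}g_ag'_bH_{ab}$, where all $g_a$ and $g_b'$ are independent standard normal variables.

\emph{Step 1: $|W-EW|_q\le C_K|W'|_q$.}
We use the following comparison (Ledoux and Talagrand, 1991, Lemmas 6.3 and 4.6). Let $\eta_a$ be independent and centered, and let $\zeta_a$ be independent and symmetric. Suppose that $\Pr(|\eta_a|>u)\le C\Pr(|\zeta_a|>u)$ for all $a$ and $u>0$, with $C\ge1$. Then, for fixed matrices $H_a$,
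\[
\Big|\sum_a\eta_aH_a\Big|_q\le2C\Big|\sum_a\zeta_aH_a\Big|_q.
\]
Since $\Pr(|g|>u)\ge ce^{-u^2}$ for an absolute $c>0$, this applies to the pairs $(\xi_a,Kg_a)$ and $(\xi_a^2-1,\,2K^2g_ag_a')$. In both cases $C$ depends only on $K$.

The off-diagonal sum is four times the average of $\sum_{a\in J,\,b\notin J}\xi_a\xi_bH_{ab}$ over all index sets $J$. For fixed $J$, we may replace $\xi_b$ by an independent copy $\xi_b'$. The result is the conditional expectation of $\sum_{a,b}\xi_a\xi'_bH_{ab}$ given $(\xi_a)_{a\in J}$ and $(\xi_b')_{b\notin J}$. Jensen's inequality and two applications of the comparison bound the off-diagonal sum by $C_K|W'|_q$.

The comparison bounds the diagonal sum by $C_K|\sum_ag_ag_a'H_{aa}|_q$. The latter sum is the average of $\sum_{a,b}\sigma_a\sigma_bg_ag'_bH_{ab}$ over all sign vectors $\sigma$. Each of these has the law of $W'$, which completes the step.

\emph{Step 2: removing the covariance.}
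We have $W'=\sum_tU_t\otimes V_t$, where $(U_t)_t$ and $(V_t)_t$ are independent centered Gaussian arrays with covariances at most $MI$. Add independent Gaussian arrays to raise both covariances to $MI$. Jensen's inequality gives $|W'|_q\le M|W''|_q$, where $W''=\sum_tG_t\otimes G_t'$. Here the $G_t$ and $G_t'$ are independent $S\times L$ matrices with i.i.d.\ standard normal entries.

\emph{Step 3: the Gaussian bound.}
For $\mathbf t\in\{1,\dots,T\}^q$, put
\[
w(\mathbf t)=E\tr(G_{t_1}G_{t_2}^T\cdots G_{t_{q-1}}G_{t_q}^T),\qquad w_1=w(1,\dots,1).
\]
Wick's formula expresses $w(\mathbf t)$ as a sum of nonnegative terms over the pairings that respect $\mathbf t$. Hence $0\le w(\mathbf t)\le w_1$. Since $\sum_tG_t$ has the law of $\sqrt TG_1$, we also have $\sum_{\mathbf t}w(\mathbf t)=T^{q/2}w_1$. Therefore
\[
E\|W''\|^q\le E\tr\{(W''W''^T)^{q/2}\}=\sum_{\mathbf t}w(\mathbf t)^2\le T^{q/2}w_1^2\le T^{q/2}S^2|G_1|_q^{2q}.
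\]
The standard bound $|G_1|_q\le C(\sqrt S+\sqrt L+\sqrt q)$ (Vershynin, 2018, Theorem 4.4.5) and $S^{2/q}\le2$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\hat\Sigma=T^{-1}\sum_tx_tx_t^T$, $\hat\Gamma=T^{-1}\sum_ty_tx_t^T$, $\Gamma=E\hat\Gamma=\Theta\Sigma$, and $\Delta=\hat\Theta-\Theta$. Let $\langle\cdot,\cdot\rangle$ be the Frobenius inner product. The norm dual to $\|\cdot\|_*$ is $\|\cR(\cdot)\|$. Put
\[
\delta=\max\{\|\cR(\hat\Sigma-\Sigma)\|,\ \|\cR(\hat\Gamma-\Gamma)\|\}.
\]

\emph{A deterministic inequality.}
Suppose that $\Theta\in\cK_\rho$. The squared error term in \eqref{eq:est} at $\hat\Theta$, minus its value at $\Theta$, equals
\[
\|\Delta\|_\Sigma^2+\langle\hat\Sigma-\Sigma,(\hat\Theta+\Theta)^T\Delta\rangle-2\langle\hat\Gamma-\Gamma,\Delta\rangle.
\]
By Lemma~\ref{lem:mult}, the last two terms together are at most $2(1+\rho)\delta\|\Delta\|_*$ in absolute value. The optimality of $\hat\Theta$ gives
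\begin{equation}\label{eq:basic}
\|\Delta\|_\Sigma^2\le2(1+\rho)\delta\|\Delta\|_*+\lambda(\|\Theta\|_*-\|\hat\Theta\|_*).
\end{equation}
Lemma~\ref{lem:mult} also gives $\|\Delta\|_F\le\|\Delta\|_*\le2\rho\sqrt{SL}$.

Under either model, the rows $(i,j)$, $i\ne j$, of $\cR(\Theta)$ form the matrix
\begin{equation}\label{eq:rows}
R_0=a\,\vc(B_*)^T,
\end{equation}
where $a$ lists the off-diagonal entries of $A$. The analogous identity holds for columns. So the averages that define $(\hat A,\hat B)$, when applied to $\Theta$, give $(A^\circ,B^\circ)$. These averages use disjoint sets of entries. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:net}
L\|\hat A-A^\circ\|_F^2+S\|\hat B-B^\circ\|_F^2\le\|\Delta\|_F^2.
\end{equation}

\emph{Part 1.}
Lemma~\ref{lem:mult} gives $\Theta\in\cK_\rho$, and the ergodic theorem gives $\delta\to0$ almost surely. Since $\|\Delta\|_*$ is bounded and $\lambda\to0$, the right side of \eqref{eq:basic} tends to zero. Now apply \eqref{eq:net}.

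\emph{Part 2.}
We have $m\Theta\Theta^T\preceq\Theta\Sigma\Theta^T\preceq E[y_ty_t^T]\preceq MI$. Hence $\|\Theta\|\le\sqrt\chi$, and $\Theta\in\cK_\rho$.

The identity $\langle yx^T,Q\otimes P\rangle=\vc(P)^T(X\otimes Y)\vc(Q)$ shows that $T\delta$ is the larger of the two norms $\|W-EW\|$ in Lemma~\ref{lem:conc}. By Markov's inequality, with probability at least $1-2e^{-2(S+L)}$,
\[
\delta\le eC_KM(S+L)/\sqrt T.
\]
Take $C_1=8eC_K$. Since $\chi\ge1$, on this event $2(1+\rho)\delta\le\lambda$.

We finish with the usual decomposition for the nuclear norm (Negahban and Wainwright, 2011). Obtain $\cR(\Delta_2)$ by projecting $\cR(\Delta)$ onto the orthogonal complements of the column and row spaces of $\cR(\Theta)$. Put $\Delta_1=\Delta-\Delta_2$. Then $\cR(\Delta_1)$ has rank at most four, $\|\Delta_1\|_F\le\|\Delta\|_F$, and
\[
\|\hat\Theta\|_*\ge\|\Theta\|_*+\|\Delta_2\|_*-\|\Delta_1\|_*.
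\]
Inequality \eqref{eq:basic} gives
\[
m\|\Delta\|_F^2\le2\lambda\|\Delta_1\|_*\le4\lambda\|\Delta\|_F.
\]
Thus $\|\Delta\|_F\le4C_1\chi^{3/2}(S+L)/\sqrt T$. Combining this with $\|\Delta\|_F\le6\sqrt{\chi SL}$ and \eqref{eq:net} proves Part 2.

\emph{Part 3.}
Let $\hat R_0$ be the submatrix of $\cR(\hat\Theta)$ corresponding to \eqref{eq:rows}. Let $\Pi$ project onto the orthogonal complement of its leading left singular vector. Since $R_0$ has rank one, the second singular value of $\hat R_0$ satisfies $\|\Pi\hat R_0\|\le\|\hat R_0-R_0\|$. Hence
\[
\sin\angle\big(\check A,\off(A)\big)\,\|\off(A)\|_F\|B_*\|_F=\|\Pi R_0\|\le2\|\hat R_0-R_0\|\le2\|\Delta\|_F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By symmetry, assume $S\ge L$. We use $\Theta=I\otimes A^T$ with $A$ having zero diagonal. This mean belongs to both models, and $A^\circ=A$. Put $n=S(S-1)$.

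Consider the $2^n$ matrices with zero diagonal and off-diagonal entries $\pm1$. For an absolute constant $C_0$, at least three quarters of them have norm at most $C_0\sqrt S$ (Vershynin, 2018, Theorem 4.4.5). By Hoeffding's inequality, an open Hamming ball of radius $n/8$ contains at most $2^ne^{-9n/32}$ sign matrices. When $n=2$, it contains only its center. Greedy selection therefore gives matrices $Z_1,\dots,Z_J$ of norm at most $C_0\sqrt S$, at mutual Hamming distance at least $n/8$, with $J\ge3$ and $\log J\ge n/8$.

Let $A_h=\tau Z_h$, where
\[
\tau^2=c_1\min\{1/S,\,1/(LT)\},\qquad c_1=\min\{1/(4C_0^2),\,3/320\}.
\]
Then $\|\Theta\|\le1/2$ and $I\preceq\Sigma\preceq\frac43I$. The Kullback--Leibler divergence of the law of $(Y_0,\dots,Y_T)$ from white noise is
\[
\tfrac12\{\tr(\Sigma-I)-\log\det\Sigma\}+\tfrac T2\tr(\Theta\Sigma\Theta^T)
\le\tfrac{T+1}2\tr(\Theta\Sigma\Theta^T)\le\tfrac43TL\tau^2n\le\tfrac1{10}\log J.
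\]
By Fano's inequality, every rule for selecting $h$ has worst-case error probability at least $0.9-\log2/\log3>1/4$.

Apply this to the rule that selects the $A_h$ nearest to $\hat A$. Distinct candidates satisfy $\|A_h-A_{h'}\|_F^2\ge\tau^2n/2$. An error therefore implies
\[
L\|\hat A-A_h\|_F^2\ge\frac{L\tau^2n}8\ge\frac{c_1}{64}\min\{SL,(S+L)^2/T\},
\]
where we used $n\ge S^2/2\ge(S+L)^2/8$.
\end{proof}

\end{document}
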